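\documentclass[11pt,a4paper]{article}
\usepackage[margin=6em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\C}{\mathbf C}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\be}{\mathbf e}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
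\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\gmod}{\text{-gmod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\len}{len}

\title{Covers of finite global dimension for quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Khovanov--Lauda--Rouquier algebra over $\C$, of any symmetrisable type, has a cover of finite global dimension with the double centraliser property. The same holds for the quiver Hecke algebras attached to root systems. Quiver double Hecke algebras were proposed for this purpose; we show that they do not suffice, but that they can always be completed to such a cover. The proof extends Iyama's finiteness theorem to arbitrary Krull dimension, for modules which are constructible along a hyperplane arrangement.
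\end{abstract}

\section*{Introduction}

\subsection*{Covers of quiver Hecke algebras}
A \emph{cover} of an algebra $\bB$ is an algebra $\bS$ with an idempotent $e$ such that $e\bS e\cong\bB$ and the Schur functor $N\mapsto eN$ is fully faithful on projective modules. The last condition is the double centraliser property. It says that $\bS=\End_\bB(\bB\oplus M)^\op$ for a $\bB$-module $M$. A cover of finite global dimension is to $\bB$ what a Schur algebra is to a symmetric group.

The Khovanov--Lauda--Rouquier (KLR) algebras \cite{KL,Rou} of finite type have finite global dimension \cite{Kato,McN1,BKM}. In every other type, some of them have infinite global dimension \cite[\S4]{Kle}. W.~Liu \cite{Liu} defined quiver Hecke algebras $\bB^\Omega$ for arbitrary root systems, which include the blocks of affine Hecke algebras. He also constructed covers of them, the \emph{quiver double Hecke algebras} $\bA^\omega$, whose Schur functor $\bV$ is an algebraic Knizhnik--Zamolodchikov functor. The blocks of degenerate double affine Hecke algebras are examples, and these have finite global dimension. This led him to propose $\bA^\omega$ as a resolution of $\bB^\Omega$ in general. The present article settles the existence of such resolutions.

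\subsection*{Endomorphism rings of finite global dimension}
For Artin algebras, covers of finite global dimension always exist by a theorem of Auslander \cite{Aus}. Iyama's finiteness theorem \cite{Iy1} says more: every module is a direct summand of a module whose endomorphism ring has finite global dimension. There are analogues in Krull dimension one \cite{Iy2,Leu}. In dimension two the statement is false, because a normal surface singularity with such a cover must be rational \cite{DFI}. The centres of quiver Hecke algebras have arbitrarily large dimension, so a different argument is needed.

\subsection*{Results of the present article}
We call an algebra \emph{polynomially stratified} if it is glued, along finitely many stratifying ideals, from twisted skew group rings of polynomial rings (Definition~\ref{defi:strat}). Such an algebra has finite global dimension. Our first main result is the following.

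\begin{theointro}[= Theorem~\ref{theo:cover} + Proposition~\ref{prop:forest}]\label{theo:A}
Let $\bB$ be a KLR algebra over $\C$ of symmetrisable type, or one of the algebras $\bB^\Omega$.
\begin{enumerate}
\item There is a finitely generated graded $\bB$-module $M$, reflexive over the centre, such that the cover $\bS=\End_\bB(\bB\oplus M)^\op$ is polynomially stratified. In particular, $\bS$ has finite global dimension.
\item Given a quiver double Hecke algebra $\bA^\omega$ covering $\bB=\bB^\Omega$, one can choose $M$ so that the Schur functor is a composite of quotient functors
\[
\bS\gmod\longrightarrow\bA^\omega\gmod\xrightarrow{\ \bV\ }\bB\gmod.
\]
\item The first functor in (ii) cannot be dispensed with. For each tree which is not a Dynkin diagram, there is a dimension vector for which every $\bA^\omega$ covering the associated $\bB^\Omega$ has infinite global dimension.
\end{enumerate}
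\end{theointro}

Let $W$ be a finite group acting linearly on $V$, let $\cA$ be a $W$-stable hyperplane arrangement, and put $Z=\C[V]^W$. In \S\ref{sec:con} we define \emph{constructible} $Z$-modules and $Z$-algebras. Informally, they are those which do not vary along the strata of $\cA$. Parts (i) and (ii) above are consequences of our second main result.

\begin{theointro}[= Theorem~\ref{theo:modules}]\label{theo:B}
Let $\Lambda$ be a constructible algebra and let $X$ be a constructible $\Lambda$-module. There is a constructible $\Lambda$-module $X'$ such that $\End_\Lambda(X\oplus X')$ is polynomially stratified.
\end{theointro}

For $V=0$, this gives Iyama's theorem for finite-dimensional $\C$-algebras. Theorem~\ref{theo:B} also has commutative consequences. The coordinate ring $R$ of any finite union of linear subspaces has a module $M$ such that $\End_R(R\oplus M)$ has finite global dimension (Corollary~\ref{coro:comm}). This covers all central hyperplane arrangements and all Stanley--Reisner rings over $\C$.

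The covers depend on choices. We do not claim that they are free over the centre, or that they are affine quasi-hereditary.

\subsection*{Related works}
McNamara \cite{McN3} and Kleshchev--Muth \cite{KM} stratified the KLR algebras of symmetric affine type. Their imaginary strata involve zigzag algebras, which have infinite global dimension. The weighted KLR algebras of Webster \cite{Web} are close relatives of the $\bA^\omega$.

In higher Krull dimension, endomorphism rings of finite global dimension are known for several families, such as reductive quotient singularities \cite{SVdB}, normal crossing divisors \cite{DFI} and discriminants of reflection groups \cite{BFI}. The closest general result is that of Dao--Iyama--Iyengar--Takahashi--Wemyss--Yoshino \cite{D6}. It enlarges a given resolution by a syzygy of a module whose endomorphism ring already has finite global dimension. Kuznetsov--Lunts \cite{KuL} and De~Deyn \cite{DD} resolve schemes and orders by dg categories and by stacks, rather than by module-finite algebras.

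We borrow three ideas. The reduction in \S\ref{sec:fin} adapts Iyama's rejective chains \cite{Iy1}. Lemma~\ref{lemm:mod} is modelled on the approximations of Auslander--Bridger \cite{AB}. The gluing along idempotent ideals is that of Auslander--Platzeck--Todorov \cite{APT}. The new point is that the layers of a filtration by projective dimension are categories of the same kind as the original one, with smaller support. This permits an induction on the dimension.

\subsection*{Organisation}
Part~I proves Theorem~\ref{theo:B}. We define constructible modules in \S\ref{sec:con}, and we attach a twisted skew group ring to each prime constructible algebra in \S\ref{sec:prime}. The categories on which the induction runs are introduced in \S\ref{sec:cat}. Objects with prime endomorphism ring are treated in \S\ref{sec:filt} and general objects in \S\ref{sec:fin}. Part~II contains the applications to quiver Hecke algebras (\S\ref{sec:qha}) and to commutative rings (\S\ref{sec:comm}).

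Throughout, modules are finitely generated, and $\Hom$ includes homomorphisms of all degrees. We write $\add X$ for the class of retracts of finite sums of copies of $X$.

\part{A finiteness theorem}

\section{Constructible modules}\label{sec:con}

\subsection{Symmetries of an arrangement}
Let $V$ be a finite-dimensional complex vector space and $W\subset GL(V)$ a finite group. Let $\cA$ be a finite $W$-stable set of linear hyperplanes $H=\ker\alpha_H$. A \emph{flat} is an intersection of members of $\cA$, with $V$ included. For a flat $\Pi$, let $\Pi^\circ$ be the set of its points which lie in no smaller flat. We assume that each fixed space $V^w$ is a flat; this can be achieved by enlarging $\cA$. Put $Z=\C[V]^W$, with $V^*$ in degree $2$.

In general no group acts with the $\Pi^\circ$ as orbits. We use a family of polynomial maps instead. The $W$-equivariant polynomial maps $f:V\to V$ with $f(H)\subset H$ for all $H\in\cA$ form a finitely generated $Z$-module. Fix a finite-dimensional subspace $\cF$ which generates it and contains $\id_V$.

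\begin{lemm}\label{lemm:eval}
For $x\in\Pi^\circ$, the linear map $\cF\to\Pi$, $f\mapsto f(x)$, is surjective.
\end{lemm}
\begin{proof}
Let $y\in\Pi$. Choose a polynomial $p$ with $p(x)=1$ which vanishes on $Wx\setminus\{x\}$ and on every $H\not\ni x$. The map $f_0(v)=p(v)y$ sends each $H$ into itself. The stabiliser $W_x$ fixes $\Pi$ pointwise, so $\sum_wwf_0w^{-1}$ takes the value $|W_x|y$ at $x$. This map lies in $Z\cF$.
\end{proof}

The function $u_H(f,x)=\alpha_H(f(x))/\alpha_H(x)$ is a polynomial on $\cF\times V$. Let $\tilde\cG\subset\cF\times V$ be the affine open set on which all the $u_H$ and the Jacobian $\det df_x$ are non-zero. The group $W$ acts on it through the second factor. Put $\cG=\tilde\cG/W$. The maps $s(f,x)=x$ and $t(f,x)=f(x)$ induce maps $s,t:\cG\to V/W$. They have the common section $\epsilon:x\mapsto(\id_V,x)$.

\begin{lemm}\label{lemm:st}
The maps $s$ and $t$ are smooth of relative dimension $\dim\cF$, with geometrically integral fibres. Each of them identifies $\tilde\cG$ with $\cG\times_{V/W}V$.
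\end{lemm}
\begin{proof}
This is clear for $s$. For $(f,x)\in\tilde\cG$, the points $x$ and $f(x)$ lie in the same $\Pi^\circ$, so they have the same stabiliser. Hence the \'etale equivariant map $(f,x)\mapsto(f,f(x))$ preserves stabilisers. It is therefore the pull-back of an \'etale map $\cG\to\cF\times V/W$. The fibre of $t$ over $y\in\Pi^\circ$ is a non-empty open subset of $\{(f,x)\;;\;x\in\Pi^\circ,\ f(x)=y\}$. By Lemma~\ref{lemm:eval}, this set is a bundle of affine spaces over $\Pi^\circ$.
\end{proof}

\subsection{The category $\Con$}
\begin{defi}
A \emph{constructible module} is a graded $Z$-module $N$ with an isomorphism $\phi:s^*N\to t^*N$ such that $\epsilon^*\phi=\id_N$. Morphisms are the $Z$-linear maps of degree $0$ which commute with $\phi$; we call them \emph{horizontal}. The resulting category is denoted by $\Con$. Its subobjects are called \emph{stable} submodules.
\end{defi}

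We impose no cocycle condition on $\phi$, and no relation between $\phi$ and the grading. Since $s$ and $t$ are flat, $\Con$ is abelian and is closed under $\otimes_Z$ and $\Hom_Z$. A \emph{constructible algebra} is an algebra object of $\Con$, and constructible modules over it are defined in the same way.

By Lemma~\ref{lemm:st}, $s^*\C[V]=\C[\tilde\cG]=t^*\C[V]$. So $\C[V]$ is a constructible algebra with a horizontal action of $W$. Since the $u_H$ are units, the quotient $\C[\Pi]$ is constructible for every flat $\Pi$.

\begin{lemm}\label{lemm:free}
Every object of $\Con$ is a quotient of an object which is free over $Z$.
\end{lemm}
\begin{proof}
Let $p:F\to N$ be a graded free cover. Put $a=\phi\circ s^*p$ and $b=t^*p$. These are two surjections from the same free module onto $t^*N$. Choose $g$ and $h$ with $bg=a$ and $ah=b$. Elementary operations transform the row $(b,0)$ into $(b,a)$, then $(0,a)$, then $(a,0)$. Thus there is an isomorphism $\Phi:s^*F^2\to t^*F^2$ which lifts $\phi$ along $(p,0)$. Replace $\Phi$ by $\Phi\circ s^*(\epsilon^*\Phi)^{-1}$.
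\end{proof}

It follows that constructible modules over a constructible algebra have constructible resolutions whose terms are projective as modules. In particular, their $\Ext$ groups are constructible.

\subsection{Stable ideals}
\begin{lemm}\label{lemm:stable}
The following statements hold:
\begin{enumerate}
\item the minimal prime ideals of a constructible algebra are stable;
\item for $N\in\Con$ and $d\ge0$, the largest submodule of $N$ of dimension $<d$ is stable;
\item the zero locus of a stable ideal of $Z$ is the image of a union of flats.
\end{enumerate}
\end{lemm}
\begin{proof}
All these submodules are graded. Let $J$ be a prime ideal of a constructible algebra $E$. By Lemma~\ref{lemm:st}, the ring $t^*(E/J)$ embeds in one of its central localisations, which is the tensor product of a central simple algebra and a commutative domain. So $t^*J$ is prime, and so is $s^*J$. Some product of minimal primes of $E$ is zero. Hence the minimal primes of $s^*E$ and $t^*E$ are the $s^*J$ and the $t^*J$ with $J$ minimal. Thus $\phi(s^*J)=t^*J'$ for some $J'$, and applying $\epsilon^*$ gives $J'=J$. This proves (i).

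The submodule in (ii) pulls back, under either map, to the largest submodule of dimension $<d+\dim\cF$. For (iii), suppose that $x\in\Pi^\circ$ lies over the zero locus. Then so does $f(x)$ for all $(f,x)\in\tilde\cG$, and these points are dense in $\Pi$ by Lemma~\ref{lemm:eval}.
\end{proof}

\section{Prime constructible algebras}\label{sec:prime}

\subsection{Reminder on orders}
We use the following facts on orders in a central simple algebra, over a normal noetherian domain $R$ containing $\C$. References are \cite{AG} and \cite[\S\S10, 11, 39]{Rei}.
\begin{enumerate}[label=(O\arabic*)]
\item Ascending chains of orders terminate. An order is maximal if and only if it is reflexive and is maximal at each prime of height one.
\item Let $R$ be a discrete valuation ring. An order is hereditary if and only if it is the left order of its radical; this holds if the radical is invertible. After completion, a hereditary order is the stabiliser of a periodic chain of lattices. Its maximal ideals correspond to the isomorphism classes of these lattices, and it is maximal exactly when there is one class. The intersection of a non-empty proper set of its maximal ideals is a sum of lattices in which some class is missing, so it has a strictly larger left order.
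\item Let $R$ be factorial. The maximal orders in matrix algebras are the rings $\End_R(\cE)$ with $\cE$ reflexive. An $R$-algebra isomorphism between two of them is induced by an isomorphism of the modules, unique up to a unit.
\end{enumerate}

\begin{lemm}\label{lemm:over}
Let $R$ be a constructible normal domain and $C$ a constructible $R$-order. Let a finite group $\Gamma$ act horizontally and compatibly on $R$ and $C$. Then $C$ lies in a $\Gamma$-stable reflexive constructible order $C'$ with the following property. For each prime $\fq$ of height one, $C'_\fq$ is hereditary, and the stabiliser $\Gamma_\fq$ permutes its maximal ideals transitively. In particular, $C'$ is maximal if $\Gamma=1$.
\end{lemm}
\begin{proof}
The reflexive hull of $C$ is a constructible order with a horizontal action of $\Gamma$. So is the left order $\End_{C^\op}(I)$ of any non-zero $\Gamma$-invariant stable ideal $I$. By (O1), we reach an order $C'$ which neither operation enlarges.

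There is nothing to prove if $C'_\fq$ is Azumaya. Otherwise $\fq$ is minimal over the reduced ideal of the non-Azumaya locus. That ideal is stable, because its formation commutes with smooth base change. By Lemma~\ref{lemm:stable}, $\fq$ and the primes of $C'$ above it are stable. Take a non-empty $\Gamma_\fq$-invariant set of these primes, and let $I$ be the intersection of all their $\Gamma$-translates. The left order of $I_\fq$ is $C'_\fq$. Now apply (O2), first to the set of all primes above $\fq$ and then to a single orbit.
\end{proof}

\subsection{Twisted skew group rings}
By a \emph{twisted skew group ring} we mean a crossed product $R*G$, where $R$ is a polynomial ring, $G$ is a finite group of automorphisms of $R$, and the cocycle has values in $\C^\times$. Such a ring has finite global dimension, and
\begin{equation}\label{equa:ext}
\Ext^i_{R*G}(N,R*G)\cong\Ext^i_R(N,R).
\end{equation}

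\begin{prop}\label{prop:model}
Let $E$ be a prime constructible algebra and $\bar Z$ the image of $Z$ in $E$. There is a non-zero constructible left $E$-module $\cE$, torsion-free over $\bar Z$, such that $\End_E(\cE)$ is a maximal order and a twisted skew group ring $R_1*G$, with $R_1$ finite over $\bar Z$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemm:stable}, $\bar Z$ is the coordinate ring of the image of a flat $\Pi$. The extension $\C(\Pi)/\Frac\bar Z$ is Galois, and its group is a subgroup of $GL(\Pi)$ induced by elements of $W$. Let $Q$ be the simple quotient ring of $E$, with centre $K$.

\emph{Step 1. The field $\C(\Pi)$ splits $Q$.} Fix $x_0\in\Pi^\circ$. Choose an affine subspace of $\cF$ through $\id_V$ which evaluation at $x_0$ maps isomorphically onto $\Pi$. Restrict $\phi$ to the pairs $(f,x_0)$, with $f$ the generic point of this subspace. We obtain
\[
E(x_0)\otimes_\C\C(\Pi)\cong E\otimes_Z\C(\Pi),
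\]
where $E(x_0)$ is the fibre of $E$ at the image of $x_0$. The right-hand side is semisimple. Hence $E(x_0)$ is a product of matrix algebras over $\C$. So we may write $K=\C(\Pi)^\Gamma$ for a subgroup $\Gamma$ of the Galois group, and $Q\otimes_K\C(\Pi)=M_r(\C(\Pi))$.

Put $R=\C[\Pi]^\Gamma$. The ring $ER\subset Q$ is the quotient of $E\otimes_ZR$ by a minimal prime, so it is constructible. Replacing $E$ by a larger order in $Q$ does not change the endomorphisms of torsion-free modules. By Lemma~\ref{lemm:over}, we may therefore assume that $E$ is a maximal $R$-order.

In the same way, $E\,\C[\Pi]$ is a constructible order in $M_r(\C(\Pi))$ with a horizontal action of $\Gamma$. Let $\tilde E$ be an overorder of it as in Lemma~\ref{lemm:over}. Then $\tilde E^\Gamma=E$ by maximality.

\emph{Step 2. The order $\tilde E$ is maximal.} Let $L\subset\Pi$ be a prime divisor, with ideal $\fq$, and let $\gamma\in\Gamma_\fq$. Then $\gamma$ acts on $M_r(\C(\Pi))$ by $a\mapsto c\,\gamma(a)c^{-1}$ for an invertible matrix $c$, where $\gamma(a)$ is taken entrywise. At the generic point of $\cF\times\Pi$, the map $\phi$ is conjugation by a matrix $g$. Since $\phi$ commutes with $\gamma$, there is a scalar $\lambda$ such that
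\[
(t^*c)\,\gamma(g)=\lambda\,g\,(s^*c).
\]
Consider $D=\{(f,x)\in\cF\times\Pi^\circ\;;\;f(x)\in L\}$. By Lemma~\ref{lemm:eval}, it is a prime divisor, and its valuation satisfies $v_D\circ t^*=v_L$ and $v_D\circ s^*=0$. It is stable under $\gamma$, so $v_D(\det\gamma(g))=v_D(\det g)$. Taking determinants, we find
\[
v_L(\det c)\equiv0\pmod r.
\]
The semilinear map $c\gamma$ permutes the lattices in the chain of $\tilde E_\fq$, and it changes the valuation of their determinants by $v_L(\det c)$. Distinct classes in the chain have distinct valuations modulo $r$. So $\Gamma_\fq$ fixes every class. It also permutes the classes transitively, so there is only one. Thus $\tilde E$ is maximal, and it is Azumaya in codimension one.

\emph{Step 3. Removing reflections.} For a prime divisor $L$, let $I_L\subset\Gamma$ be its pointwise stabiliser, which is cyclic. Let $I'_L$ be the kernel of the action of $I_L$ on the fibre of $\tilde E$ at the generic point of $L$. The $I'_L$ generate a normal reflection subgroup $\Gamma_0\subset\Gamma$.

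We have $\Gamma_0\cap I_L=I'_L$. Indeed, suppose that $L$ is a mirror. Consider the character by which $\Gamma_0$ acts on the product of the equations of the hyperplanes in $\Gamma_0L$. Its order divides $|I'_L|$, as one checks on generators, and it is faithful on $\Gamma_0\cap I_L$.

Put $R_1=\C[\Pi]^{\Gamma_0}$, $E_1=\tilde E^{\Gamma_0}$ and $G=\Gamma/\Gamma_0$. Then $R_1$ is a polynomial ring. The inertia groups in $\Gamma_0$ act trivially on the fibres, so $\tilde E=E_1\otimes_{R_1}\C[\Pi]$ in codimension one. Hence $E_1$ is reflexive and is Azumaya in codimension one. By purity of the Brauer group \cite[\S6]{Gro}, its generic Brauer class comes from the Brauer group of an affine space, which is trivial. So $E_1=\End_{R_1}(\cE)$ with $\cE$ reflexive. By construction, each inertia group $I_L/I'_L$ of $G$ acts faithfully on the corresponding fibre of $E_1$.

\emph{Step 4. The module $\cE$ can be chosen constructible.} Invert the non-zero homogeneous elements of $R_1$. By the graded Wedderburn theorem, $E_1$ becomes the endomorphism ring of a graded vector space over a graded division algebra. This division algebra is a domain with trivial Brauer class, so it is commutative. We may take for $\cE$ the reflexive hull of a graded $E_1$-lattice in that vector space.

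The ring $s^*R_1$ is a localisation of $R_1\otimes\C[\cF]$, so it is factorial. By (O3), the structure map of $E_1$ is induced by an isomorphism $s^*\cE\to t^*\cE$. Its restriction along $\epsilon$ is a scalar in $R_1^\times=\C^\times$, which we normalise to $1$.

\emph{Step 5. The endomorphism ring.} By (O3), each $g\in G$ lifts to a semilinear automorphism $\tilde g$ of $\cE$, unique up to $\C^\times$. These lifts and $R_1$ generate a twisted skew group ring $B\subset\End_E(\cE)$. Both rings are orders in the centraliser of $Q$ in $\End_K(\cE\otimes_RK)$, which has dimension $|G|^2$. As $B$ is reflexive, it remains to show that $B_\fp$ is maximal for each prime $\fp\subset R$ of height one.

Let $\fq\subset R_1$ be a prime above $\fp$, with residue field $\kappa$. Let $\rho$ generate its inertia group, of order $k$. The group $G_\fq$ centralises $\rho$, so $\tilde g\tilde\rho\tilde g^{-1}=\chi(g)\tilde\rho$ for a character $\chi:G_\fq\to\mu_k$. Thus $G_\fq$ permutes the eigenvalues of $\tilde\rho$ on $\cE\otimes\kappa$ through $\chi$. Each orbit gives a central idempotent of $(E_1\otimes\kappa)^{G_\fq}$. This ring is a quotient of the maximal order $E_\fp$, which has a single maximal ideal. So the eigenvalues form a single coset of $\im\chi$. Since the inertia group acts faithfully on $E_1\otimes\kappa$, we get $\im\chi=\mu_k$.

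The radical of the semilocal ring $(R_1)_\fp$ generates an invertible ideal of $B_\fp$. The quotient by this ideal is semisimple and is Morita equivalent to $\kappa*G_\fq$. The centre of $\kappa*G_\fq$ lies in the centraliser $\kappa[\tilde\rho]\cong\kappa^k$ of $\kappa$. The group $G_\fq$ permutes the $k$ primitive idempotents of this centraliser transitively, so $\kappa*G_\fq$ is simple. By (O2), $B_\fp$ is maximal.
\end{proof}

\section{Admissible categories}\label{sec:cat}

\subsection{Polynomially stratified algebras}
Let $A$ be an algebra which is finite over $Z$, and let $e\in A$ be an idempotent. The ideal $AeA$ is \emph{stratifying} if $Ae\otimes^{\mathrm L}_{eAe}eA\cong AeA$. This holds if the right module $AeA$ has a resolution by modules in $\add(eA)$. To see it, multiply the resolution by $e$ and then tensor with $eA$.

\begin{defi}\label{defi:strat}
The \emph{polynomially stratified} algebras form the smallest class with the following two properties. It contains $0$ and the algebras which are Morita equivalent to twisted skew group rings. It contains $A$ whenever it contains $eAe$ and $A/AeA$ for some stratifying ideal $AeA$.
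\end{defi}

\begin{lemm}[cf.\ \cite{APT}]
A polynomially stratified algebra has finite global dimension.
\end{lemm}
\begin{proof}
Suppose that $AeA$ is stratifying, and that $eAe$ and $A/AeA$ have finite global dimension. Then $AeA$ has finite projective dimension over $A$. Hence the $A/AeA$-modules have bounded projective dimension over $A$. For a right $A$-module $N$, the cone of $Ne\otimes^{\mathrm L}_{eAe}eA\to N$ is a bounded complex whose cohomology is killed by $e$. This gives a uniform bound for the projective dimension of $N$.
\end{proof}

\subsection{Categories enriched in $\Con$}
A \emph{$\Con$-category} is an additive $Z$-linear category $\cC$ whose $\Hom$-modules are given constructible structures, such that the composition maps and the units $Z\to\End X$ are horizontal. We also require that the $\Con$-valued functors
\[
\Hom(-,X)\oplus\Hom(-,Y)\qquad\text{and}\qquad F\otimes_Z\Hom(-,X)
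\]
be representable, where $F\in\Con$ is free over $Z$. The second representing object is written $F\otimes X$; it is isomorphic to a sum of copies of $X$.

A morphism $X\to Y$ is \emph{horizontal} if the corresponding map $Z\to\Hom(X,Y)$ is horizontal. We say that $\cC$ \emph{has kernels} if every horizontal morphism has a horizontal kernel. A \emph{complement} of $X$ is an object $X'$ such that $\End(X\oplus X')$ is polynomially stratified.

Suppose that $\cC$ has kernels, and let $N$ be a constructible left module over $E=\End X$. Choose a constructible presentation $E\otimes F_1\to E\otimes F_0\to N\to0$. The kernel of the dual map $F_0^\vee\otimes X\to F_1^\vee\otimes X$ is an object $[N,X]$ which satisfies
\begin{equation}\label{equa:cot}
\Hom(Y,[N,X])=\Hom_E(N,\Hom(Y,X)).
\end{equation}

A functor $U:\cC\to\Con$ will mean an additive functor to $Z$-modules, with constructible structures on its values, for which the maps $\Hom(X,Y)\otimes UX\to UY$ are horizontal. Dividing the $\Hom$-modules by the morphisms which $U$ kills gives a $\Con$-category $\cC/\ker U$. The functor $U$ is faithful on it.

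\begin{defi}\label{defi:adm}
The pair $(\cC,U)$ is \emph{admissible} if $U$ is faithful and the following holds. For each object $X$ and each stable submodule $N\subset UX$, there is a horizontal morphism $i:X_N\to X$ such that:
\begin{enumerate}
\item $Ui$ is injective, with image contained in $N$;
\item every morphism $g:Y\to X$ with $\im Ug\subset N$ factors through $i$.
\end{enumerate}
The \emph{dimension} of $X$ is the dimension of the support of $UX$.
\end{defi}

The morphism $i$ is a monomorphism. Taking $N=\ker Uf$ shows that an admissible category has kernels.

\section{Filtration by projective dimension}\label{sec:filt}

In this section we prove the inductive step on the dimension.

\begin{prop}\label{prop:step}
Let $\cC$ be a $\Con$-category with kernels. Let $X$ be an object such that $E=\End X$ is prime and every $\Hom(Y,X)$ is torsion-free over the image $\bar Z$ of $Z$ in $E$. Put $d=\dim\bar Z$. Suppose that, in every admissible category, every object of dimension $<d$ has a complement. Then $X$ has a complement.
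\end{prop}

\subsection{The subcategories $\cK_n$}
The word ``generically'' will mean ``after tensoring with $\Frac\bar Z$''. Let $\cK\subset\cC$ consist of the objects $Y$ such that every $\Hom(T,Y)$ is a torsion-free $\bar Z$-module and $Y$ lies generically in $\add X$. Generically, $\add X$ is semisimple. So $\cK$ is a $\Con$-category which is closed under kernels.

Take $\cE$ from Proposition~\ref{prop:model}, and put $P=[\cE,X]$ and $B=\End P$. Generically, $\add P=\add X$. By~\eqref{equa:cot}, there is a homomorphism $\End_E(\cE)^\op\to B$ which is generically bijective. Its source is a maximal order and its target is torsion-free, so it is bijective. Thus $B$ is a twisted skew group ring.

Put $\codim N=d-\dim N$. By~\eqref{equa:ext}, the following hold for left and for right $B$-modules:
\begin{gather}
\Ext^i_B(N,B)=0\quad\text{if }i<\codim N,\label{equa:grade}\\
\codim\Ext^i_B(S,B)\ge i+1\quad\text{if $i\ge1$ and $S$ is torsion-free}.\label{equa:codim}
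\end{gather}

For $Y\in\cK$, consider the left $B$-module $S_Y=\Hom(Y,P)$ and the right $B$-module $Q_Y=\Hom(P,Y)$. Write $(-)^*=\Hom_B(-,B)$. Composition gives a map $Q_Y\to S_Y^*$ which is injective and generically bijective. We define functors $\cK\to\Con$ by
\[
U_0Y=S_Y^*/Q_Y,\qquad U_nY=\Ext^n_B(S_Y,B)\quad(n\ge1).
\]
Then $\codim U_nY\ge n+1$ for all $n\ge0$.

For $n\ge0$, let $\cK_n\subset\cK$ consist of the $Y$ such that $S_Y$ has projective dimension at most $n$. Let $\cK_{-1}=\cK\cap\add P$. The functor $U_n$ vanishes on $\cK_{n-1}$, and $\cK_d=\cK$.

For a constructible projective right $B$-module $L$, write $LP=[L^*,P]$. This object lies in $\cK_{-1}$, and
\[
\Hom(Y,LP)=L\otimes_BS_Y,\qquad S_{LP}=L^*,\qquad Q_{LP}=L.
\]

\subsection{Modification of an object}
\begin{lemm}\label{lemm:mod}
Let $n\ge0$, let $Y\in\cK_n$, and let $N\subset U_nY$ be a stable $B$-submodule. There is a horizontal morphism $\rho:Y'\to Y$ in $\cK$ such that:
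\begin{enumerate}
\item for $T\in\cK_n$, a morphism $g:T\to Y$ factors through $\rho$ if and only if $\im U_ng\subset N$;
\item as a functor on $\cK_n$, the kernel of $\Hom(-,\rho)$ has a finite resolution by functors $\Hom(-,LP)$;
\item $U_j\rho$ is injective for $0\le j\le n$, and $\im U_n\rho\subset N$;
\item if $N=0$, then $Y'\in\cK_{n-1}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $D=U_nY/N$, and let $q:\Ext^n_B(S_Y,B)\to D$ be the projection. We have $\codim D\ge n+1$.

\emph{Step 1. Construction.} Choose a constructible projective resolution $0\to M_n\to\dots\to M_0\to S_Y\to0$. The map $q$ gives a surjection $M_n^*\to D$. Adding free modules degree by degree, we enlarge the complex $M_0^*\to\dots\to M_n^*$ to a finite constructible projective resolution $(L_\bullet,\partial)$ of $D$. Thus $L_0=M_n^*$ and $M_{n-i}^*\subset L_i$.

Let $\zeta\in L_n\otimes_BS_Y=\Hom(Y,L_nP)$ be the image of $\id\in M_0^*\otimes_BM_0$. It is horizontal, and $\partial\zeta=0$ if $n\ge1$. Define
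\[
Y'=\ker\bigl(\psi=(\zeta,-\partial):Y\oplus L_{n+1}P\longrightarrow L_nP\bigr),
\]
and let $\rho$ be the projection to $Y$.

\emph{Step 2. Proof of (i) and (ii).} Let $T\in\cK_n$. The complex $\Hom(T,L_\bullet P)=L_\bullet\otimes_BS_T$ computes $\Tor^B_\bullet(D,S_T)$, so it is exact in degrees $>n$. A projective resolution of $S_T$ of length $n$ gives a natural isomorphism
\[
\Tor_n^B(D,S_T)\cong\Hom_B(\Ext^n_B(S_T,B),D).
\]
For $T=Y$, it sends the class of $\zeta$ to $\pm q$. A morphism $g$ factors through $\rho$ exactly when $\zeta g$ is a boundary. By naturality, this means that $q\circ\Ext^n_B(S_g,B)=0$, which proves (i). The kernel of $\Hom(T,\rho)$ is the module of cycles in $L_{n+1}\otimes_BS_T$. It is resolved by $L_{\ge n+2}\otimes_BS_T$, which proves (ii).

\emph{Step 3. An approximation of $S_{Y'}$.} Put
\[
C=\coker(L_n^*\to L_{n+1}^*),\qquad S'=\coker(\psi^*:L_n^*\to S_Y\oplus L_{n+1}^*).
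\]
By~\eqref{equa:grade}, $0\to L_0^*\to\dots\to L_{n+1}^*$ is a projective resolution of $C$. Hence $C^*=\ker(L_{n+1}\to L_n)$ and $\Ext^{n+1}_B(C,B)=D$, and $\Ext^j_B(C,B)=0$ for all other $j\ge1$. As $\zeta$ is a cycle, there is an exact sequence
\begin{equation}\label{equa:ses}
0\to S_Y\to S'\to C\to0.
\end{equation}
By the construction of $L_\bullet$, its connecting map $\Ext^n_B(S_Y,B)\to D$ is $\pm q$. Consequently, the map
\[
\Ext^j_B(S',B)\to\Ext^j_B(S_Y,B)
\]
is injective for $1\le j\le n$, and its image for $j=n$ is $\ker q$. Moreover $\Ext^j_B(S',B)=0$ for $j>n$.

There is a natural map $\iota:S'\to S_{Y'}$. We claim that it is bijective outside the support of $D$. Localise at a prime outside this support. Then $L_\bullet$ has a contracting homotopy $\sigma$, and $h=(0,-\sigma)$ satisfies $\psi h\psi=\psi$. So $1-h\psi$ is a projection onto $Y'$, and the claim follows. Therefore $\ker\iota$ and $\coker\iota$ have codimension at least $n+1$. By~\eqref{equa:grade}, the map $\Ext^j_B(S_{Y'},B)\to\Ext^j_B(S',B)$ is injective for $0\le j\le n$.

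\emph{Step 4. Proof of (iii).} Step~3 gives everything except the injectivity of $U_0\rho$. Let $\xi\in S_{Y'}^*$ have its image in $Q_Y$. By (i), applied with $T=P$, the map $Q_{Y'}\to Q_Y$ is surjective. So we may assume that the image of $\xi$ is zero. By~\eqref{equa:ses}, the image of $\xi$ in $S'^*$ then lies in $C^*=\ker(L_{n+1}\to L_n)$, which is contained in $Q_{Y'}$. Since $S_{Y'}^*\to S'^*$ is injective, we get $\xi\in Q_{Y'}$.

\emph{Step 5. Proof of (iv).} Let $N=0$. If $n=0$, then $\zeta$ is a monomorphism, because it is generically an isomorphism. The map $L_1\to L_0=S_Y^*$ has image $Q_Y$, so $L_1P\to L_0P$ factors through $\zeta$. Hence $Y'\cong L_1P$.

If $n\ge1$, then $q$ is bijective, and Step~3 shows that $S'$ has projective dimension at most $n-1$. By~\eqref{equa:grade} and dimension shifting,
\[
\Hom_B(N',S')=\Ext^1_B(N',S')=0\qquad\text{whenever }\codim N'\ge n+1.
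\]
Hence $\iota$ is a split injection. Its cokernel is torsion, whereas $S_{Y'}$ is torsion-free. So $S_{Y'}=S'$.
\end{proof}

\subsection{The layers}
\begin{lemm}\label{lemm:layer}
For $n\ge0$, the pair $(\cK_n/\ker U_n,\,U_n)$ is admissible, and its objects have dimension $<d$.
\end{lemm}
\begin{proof}
The bound on the dimension holds because $\codim U_nY\ge1$. Let $Y\in\cK_n$ and let $N\subset U_nY$ be stable. The largest $B$-submodule of $N$ is stable, and it contains every $\im U_ng$ which lies in $N$. So we may assume that $N$ is a $B$-submodule.

Let $Y'\to Y$ be given by Lemma~\ref{lemm:mod}. Then $Y'\in\cK_m$ for some $m\ge n$. Apply the same lemma to $Y'$ with the zero submodule, successively at the levels $m,m-1,\dots,n+1$. By (iv), this gives a horizontal morphism $Y''\to Y'$ with $Y''\in\cK_n$. By (iii), it is injective on $U_n$. By (i), every morphism from an object of $\cK_n$ to $Y'$ factors through it, because $U_j$ vanishes on $\cK_n$ for $j>n$. Thus $Y_N=Y''$ satisfies Definition~\ref{defi:adm}.
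\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We show by induction on $n$ that every $Y\in\cK_n$ has a complement in $\cK_n$. For $n=-1$, the ring $\End(Y\oplus P)$ is Morita equivalent to $B$.

Let $n\ge0$. By Lemma~\ref{lemm:layer} and the hypothesis, there is an object $T=Y\oplus Y_1\in\cK_n$ whose endomorphism ring in $\cK_n/\ker U_n$ is polynomially stratified. Let $\rho:T'\to T$ be given by Lemma~\ref{lemm:mod} with $N=0$, so that $T'\in\cK_{n-1}$. By induction, there is an object $T_1\in\cK_{n-1}$ which has $T'\oplus P$ as a summand and whose endomorphism ring is polynomially stratified.

Put $A=\End(T\oplus T_1)$, and let $e$ be the projection onto $T_1$. By Lemma~\ref{lemm:mod}(i), the following are equivalent for a morphism $g:T\oplus T_1\to T$:
\[
g\text{ factors through }\add T_1\iff U_ng=0\iff g\text{ factors through }\rho.
\]
Hence $A/AeA$ is the endomorphism ring of $T$ in $\cK_n/\ker U_n$. The right module $AeA$ is the direct sum of $eA$ and the image of $\Hom(T\oplus T_1,\rho)$. By Lemma~\ref{lemm:mod}(ii), it has a finite resolution by modules in $\add(eA)$. So $AeA$ is stratifying, and $A$ is polynomially stratified.
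\end{proof}

\section{Existence of complements}\label{sec:fin}

\subsection{Traces}
Let $N\ne0$ be a $Z$-module of dimension $d$. Let $m$ be the sum of the lengths of $N$ at the $d$-dimensional primes of its support. Put $\mu(N)=(d,m)$, and order these pairs lexicographically, with $\mu(0)$ smaller than all others.

Let $(\cC,U)$ be admissible and let $X_1$ be an object. For any $Y$, the \emph{trace} $\theta(Y)\subset UY$ of $X_1$ is the image of $\Hom(X_1,Y)\otimes UX_1$. It is stable and functorial in $Y$. Put $Y^-=Y_{\theta(Y)}$. Every morphism $X_1\to Y$ factors through $Y^-$, so
\[
UY^-=\theta(Y^-)=\theta(Y).
\]

\begin{lemm}\label{lemm:alt}
Let $X$ be a non-zero object and let $E=\End X$. At least one of the following holds:
\begin{enumerate}
\item $E$ is prime, and every $\Hom(Y,X)$ is torsion-free over the image of $Z$ in $E$;
\item there is an object $X_1$ whose trace satisfies $\theta(X)\ne0$ and $\mu(\theta(X))<\mu(UX)$.
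\end{enumerate}
\end{lemm}
\begin{proof}
Let $d=\dim X$, and let $N$ be the largest submodule of $UX$ of dimension $<d$. It is stable by Lemma~\ref{lemm:stable}. If $X_N\neq0$, then (ii) holds with $X_1=X_N$. Suppose that $X_N=0$. Then $\im Ug$ has dimension $d$ for every non-zero $g:Y\to X$. So (i) holds if $E$ is prime. We assume from now on that $E$ is not prime.

We shall localise at the complement of the union of the $d$-dimensional primes in the support of $UX$. After this localisation, $UX$ has finite length and $E$ is artinian. Some product of minimal primes of $E$ is zero. So there is a minimal prime $J$ such that $J\cdot UX\neq UX$ after localisation. It is non-zero and stable. Put $X_1=X_{J\cdot UX}$. Every element of $J$ factors through $X_1$. Hence $UX_1=J\cdot UX$, and some morphism $X^a\to X_1$ is surjective on $U$. Clearly $\theta(X)\ne0$.

Now localise the category and split its idempotents. We must show that $\theta(X)\ne UX$. Write $X=\bigoplus Y_i$ with the $Y_i$ indecomposable. Endomorphisms of $X$ restrict to $X_1$, so $X_1=\bigoplus Y'_i$ with $UY'_i=UY_i\cap J\cdot UX$. Call $Y_i$ \emph{deficient} if $UY'_i\ne UY_i$. This depends only on the isomorphism class of $Y_i$. If $Y_i$ is not deficient, then $Y'_i\cong Y_i$. By the choice of $J$, deficient summands exist. Choose one, $Y$, for which $UY$ has maximal length.

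Suppose that $\theta(X)=UX$. Then there are morphisms $X^c\to X_1^b\to Y$ whose composite is surjective on $U$. The ideal $J$ contains the radical of $E$, and $Y$ is deficient. So the composite is not a radical morphism, and it therefore splits. By the Krull--Schmidt theorem, $Y$ is a summand of some $Y'_j$. If $Y_j$ is deficient, then $UY'_j$ is strictly shorter than $UY$, which is impossible. If it is not, then $Y\cong Y_j$ is not deficient, which is also impossible.
\end{proof}

\subsection{The finiteness theorem}
\begin{theo}\label{theo:adm}
In an admissible category, every object has a complement.
\end{theo}
\begin{proof}
For a noetherian module $N$, define an ordinal by noetherian induction:
\[
\len N=\sup\{\len(N/N')+1\;;\;0\ne N'\subset N\}.
\]
We argue by induction on $(\mu(UX),\len UX)$, ordered lexicographically, for all admissible categories at once. The case $X=0$ is trivial. In case (i) of Lemma~\ref{lemm:alt}, the image of $Z$ in $E$ has dimension $\dim X$, and Proposition~\ref{prop:step} applies.

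Consider case (ii). Replacing $X_1$ by $X^-$ does not change $\theta(X)$. So we may assume that $X_1=X^-$. We form two admissible categories.

Let $\cC'$ consist of the $Y$ with $\theta(Y)=UY$. Every morphism from an object of $\cC'$ to an object $Y$ factors uniquely through $Y^-$. Hence $(\cC',U)$ is admissible, with $(Y_N)^-$ in the role of $Y_N$. We have $X_1\in\cC'$ and $\mu(UX_1)<\mu(UX)$. By induction, there is an object $T_1=X_1\oplus X_1'\in\cC'$ whose endomorphism ring is polynomially stratified.

Let $\cC''$ consist of the $Y$ with $Y^-\in\add X_1$, and put $\bar UY=UY/\theta(Y)$. Let $Y\in\cC''$, and let $N$ be a stable submodule with $\theta(Y)\subset N\subset UY$. Then $(Y_N)^-\cong Y^-$. So $Y_N$ lies in $\cC''$, and $\bar UY_N$ embeds in $N/\theta(Y)$. It follows that $(\cC''/\ker\bar U,\bar U)$ is admissible. We have $X\in\cC''$, and $\bar UX$ is a proper quotient of $UX$. By induction, there is an object $T=X\oplus X'\in\cC''$ whose endomorphism ring in $\cC''/\ker\bar U$ is polynomially stratified.

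Put $A=\End(T\oplus T_1)$, and let $e$ be the projection onto $T_1$. We have $T^-\in\add T_1$. So a morphism into $T$ factors through $\add T_1$ if and only if it factors through the monomorphism $T^-\to T$, that is, if and only if $\bar U$ kills it. Therefore
\[
AeA\cong\Hom(T\oplus T_1,\,T^-\oplus T_1)\in\add(eA),
\]
and $A/AeA$ is the endomorphism ring of $T$ in $\cC''/\ker\bar U$. Thus $A$ is polynomially stratified.
\end{proof}

\begin{theo}\label{theo:modules}
Let $\Lambda$ be a constructible algebra and $X$ a constructible $\Lambda$-module. There is a constructible $\Lambda$-module $X'$ such that $\End_\Lambda(X\oplus X')$ is polynomially stratified. Moreover:
\begin{enumerate}
\item one can take for $X'$ a submodule of a sum of copies of $X$;
\item if $\Lambda$ is prime and torsion-free over $Z$, and $X\neq0$ is reflexive over $Z$, then one can take $X'$ reflexive.
\end{enumerate}
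\end{theo}
\begin{proof}
Consider the constructible $\Lambda$-modules which embed in sums of copies of $X$, with all $\Lambda$-linear maps as morphisms. This category is admissible for the forgetful functor: $Y_N$ is the largest $\Lambda$-submodule of $N$, namely the kernel of $Y\to\Hom_Z(\Lambda,Y/N)$. Theorem~\ref{theo:adm} gives (i).

For (ii), the constructible $\Lambda$-modules which are reflexive over $Z$ form a $\Con$-category with kernels. The ring $\End_\Lambda X$ is an order in a simple algebra, so it is prime. Apply Proposition~\ref{prop:step}, whose inductive hypothesis holds by Theorem~\ref{theo:adm}.
\end{proof}

\part{Applications}

\section{Quiver Hecke algebras}\label{sec:qha}

\subsection{Monomial algebras}
Let $(W_i)$ be a family of subgroups of $W$, and put $\Pol_i=\C[V]^{W_i}$. A \emph{monomial operator} $\Pol_j\to\Pol_i$ is an operator of the form $g\xi$. Here $\xi\in\C W$ maps $\Pol_j$ into $\Pol_i$, and $g$ is a $W_i$-invariant Laurent monomial in the $\alpha_H$, up to a scalar. A \emph{monomial algebra} is a subalgebra of $\bigoplus_{i,j}\Hom_Z(\Pol_j,\Pol_i)$ generated by all multiplication operators on the $\Pol_i$ and by a set of monomial operators.

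\begin{lemm}\label{lemm:mono}
Let $\Lambda$ be a monomial algebra, graded as a $Z$-algebra so that the projections $e_i$ have degree $0$. If $e$ is a finite sum of the $e_i$, then $e\Lambda e$ is constructible.
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm:st}, $s^*\Pol_i=\C[\tilde\cG]^{W_i}=t^*\Pol_i$. So $s^*\Lambda$ and $t^*\Lambda$ are algebras of operators on the same module. Both contain the multiplication operators by $\C[\tilde\cG]^{W_i}$. Their remaining generators are the $(s^*g)\xi$ and the $(t^*g)\xi$, respectively. The ratio $t^*g/s^*g$ is a Laurent monomial in the $u_H$, so it is a unit of $\C[\tilde\cG]^{W_i}$. Hence $s^*\Lambda=t^*\Lambda$.
\end{proof}

\begin{lemm}\label{lemm:klr}
The KLR algebras over $\C$, and the algebras $\bB^\Omega$ and $\bA^\omega$ of \cite{Liu}, are monomial algebras for suitable $(V,W,\cA)$, with $Z$ equal to their centre.
\end{lemm}
\begin{proof}
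Consider a KLR algebra $R_\beta$, with $\beta=\sum_i\beta_i\alpha_i$ and $(\alpha_i,\alpha_i)=2d_i$. It is defined by non-zero polynomials $Q_{ij}(u,v)$ for $i\ne j$, which are homogeneous when $\deg u=2d_i$ and $\deg v=2d_j$. It acts faithfully on $\bigoplus_\nu\C[x_1,\dots,x_n]e(\nu)$, where $\nu$ runs through the words of weight $\beta$ \cite{KL,Rou}. The generator $\tau_ke(\nu)$ acts by $(x_k-x_{k+1})^{-1}(s_k-1)$ if $\nu_k=\nu_{k+1}$. Otherwise it acts by $s_k$ or by $Q_{\nu_{k+1}\nu_k}(x_k,x_{k+1})s_k$.

Let $V$ have coordinates $z_{i,a}$, with $1\le a\le\beta_i$. Put $W=\prod_i\mu_{d_i}\wr S_{\beta_i}$ and $W_\nu=\prod_i\mu_{d_i}^{\beta_i}$. Identify $x_ke(\nu)$ with $z_{i,a}^{d_i}$ when the $k$-th letter of $\nu$ is the $a$-th occurrence of $i$. Then $s_k$ becomes a transposition if $\nu_k=\nu_{k+1}$, and the identity otherwise. The polynomials $z_{i,a}^{d_i}-z_{i,b}^{d_i}$ and $Q_{ij}(z_{i,a}^{d_i},z_{j,b}^{d_j})$ are binary forms, so they are products of linear forms. Take for $\cA$ any arrangement as in \S\ref{sec:con} which contains the kernels of these linear forms.

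The algebra $\bA^\omega$ acts faithfully on a sum of copies $\Pol_\lambda$ of $\C[V]$, indexed by the orbit of a point $\lambda_0$ under the affine Weyl group \cite[\S6.3]{Liu}. Besides the multiplication operators, it is generated by operators $\alpha^ms_\alpha$ and $\alpha^{-1}(s_\alpha-1)$ for roots $\alpha$. The latter occur only when the corresponding reflection fixes $\lambda$. Take for $W$ the stabiliser of $\lambda_0$ and for $\cA$ the root arrangement. Twist each $\Pol_\lambda$ by an element which carries $\lambda_0$ to $\lambda$. The generators then take the forms $\pm\alpha'^mw$ and $\pm\alpha'^{-1}(w-1)$, with $w\in W$ and $\alpha'$ a root. The same argument applies to $\bB^\Omega$ \cite[\S9.1]{Liu}.
\end{proof}

\subsection{The covers}
The algebras $R_\beta$ and $\bB^\Omega$ are free of finite rank over their centre $Z$, and they become matrix algebras over $\Frac Z$; see \cite{KL,Rou} and \cite[\S\S7.4, 9]{Liu}. In particular, they are prime.

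We recall three results on $\bA^\omega$ from \cite[\S\S6.5, 7.4, 10.1, 10.8]{Liu}. Let $\Omega=\int\omega$.
\begin{enumerate}[label=(L\arabic*)]
\item There is a finite sum $\be_\gamma$ of the idempotents $\be(\lambda)$ such that $\be_\gamma\bA^\omega\be_\gamma\cong\bB^\Omega$. The functor $\bV$ is $N\mapsto\be_\gamma N$.
\item There is a finite sum $\be_\Sigma$ of the $\be(\lambda)$, which we may assume to contain $\be_\gamma$, such that $\bA^\omega\be_\Sigma$ is a projective generator. Each $\be(\lambda)\bA^\omega\be(\lambda')$ is free over $Z$.
\item The functor $\bV$ is fully faithful on projective modules.
\end{enumerate}

\begin{theo}\label{theo:cover}
Let $\bB$ be $R_\beta$ or $\bB^\Omega$. There is a graded $\bB$-module $M$, reflexive over $Z$, such that $\bS=\End_\bB(\bB\oplus M)^\op$ is polynomially stratified. If $\bB=\bB^\Omega$ and $\Omega=\int\omega$, one can choose $M$ so that the Schur functor is the composite of a quotient functor $\bS\gmod\to\bA^\omega\gmod$ with $\bV$.
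\end{theo}
\begin{proof}
By Lemmas~\ref{lemm:mono} and~\ref{lemm:klr}, $\bB$ is constructible. The first assertion is Theorem~\ref{theo:modules}(ii) with $X=\bB$, since Definition~\ref{defi:strat} is left-right symmetric.

For the second assertion, take $\Lambda=\be_\gamma\bA^\omega\be_\gamma$ and $X=\be_\gamma\bA^\omega\be_\Sigma$. By the same lemmas and (L2), $X$ is a constructible $\Lambda$-module which is free over $Z$. It has $\Lambda$ as a summand. Let $X'$ be a reflexive complement, and put $\bS=\End_\Lambda(X\oplus X')^\op$. By (L3), the corner of $\bS$ corresponding to $X$ is $\be_\Sigma\bA^\omega\be_\Sigma$. By (L2), this corner is graded Morita equivalent to $\bA^\omega$. Truncating first to this corner and then by $\be_\gamma$ gives the factorisation.
\end{proof}

\subsection{Quiver double Hecke algebras of trees}
Take a quiver and a dimension vector $\beta$. By \cite[\S9.1]{Liu}, the quotient $R_\beta/(x_1+\dots+x_n)$ is an algebra $\bB^\Omega$ for the root system $A_{n-1}$. Let $\nu_1,\dots,\nu_n$ be the vertices attached to the coordinates of $\lambda_0$. The order function of the root $\varepsilon_a-\varepsilon_b$ is then the number of arrows $\nu_a\to\nu_b$, minus $1$ if $\nu_a=\nu_b$.

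\begin{prop}\label{prop:forest}
Suppose that the underlying graph of the quiver is a tree. Then $\bV$ is an equivalence for every $\omega$ with $\int\omega=\Omega$. If the tree is not a Dynkin diagram, there is a $\beta$ for which all these $\bA^\omega$ have infinite global dimension.
\end{prop}
\begin{proof}
The family $\omega$ is given by a finitely supported function $\tilde\omega$ on the affine roots, invariant under the stabiliser of $\lambda_0$. Its values are at least $-1$, and the value $-1$ occurs only on roots which vanish at $\lambda_0$. The condition $\int\omega=\Omega$ says that the sum of $\tilde\omega$ over the affine roots with a given differential is the order function of that differential.

Hence $\tilde\omega$ is positive on exactly one affine root with differential $\varepsilon_a-\varepsilon_b$ when there is an arrow $h:\nu_a\to\nu_b$, and on no other affine root. By invariance, the value $k_h$ of this root at $\lambda_0$ depends only on $h$. Since the graph is a tree, there are real numbers $c_i$ such that $c_i-c_j+k_h=0$ for every arrow $h:i\to j$. The point $\lambda_0+(c_{\nu_a})_a$, taken modulo the diagonal, lies on all the root hyperplanes on which $\tilde\omega$ is positive.

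The chambers of these hyperplanes are the clans of \cite[\S7.3]{Liu}. They are therefore open cones, so they are all generic. By \cite[\S\S7.4, 10.3]{Liu}, $\bA^\omega\be_\gamma$ is then a projective generator, and $\bV$ is an equivalence.

If the tree is not a Dynkin diagram, then some $R_\beta$ has infinite global dimension \cite[\S4]{Kle}. The element $x_1+\dots+x_n$ is central, regular and of positive degree. So the quotient $\bB^\Omega$ has infinite global dimension as well.
\end{proof}

\section{Commutative rings}\label{sec:comm}

\begin{coro}\label{coro:comm}
The following statements hold.
\begin{enumerate}
\item Let $W\subset GL(V)$ be finite. Let $R$ be the coordinate ring of the image in $V/W$ of a finite union of linear subspaces. There is a graded submodule $M$ of a free $R$-module such that $\End_R(R\oplus M)$ has finite global dimension.
\item Let $\Lambda$ be the quotient of $\C[x_1,\dots,x_n]$ by a monomial ideal. Every $\mathbf Z^n$-graded $\Lambda$-module is a direct summand of a $\Lambda$-module whose endomorphism ring has finite global dimension.
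\end{enumerate}
\end{coro}
\begin{proof}
For (i), choose $\cA$ so that the given subspaces $\Pi_j$ are flats. Then $R$ is the image of $Z\to\bigoplus_j\C[\Pi_j]$, so it is constructible. Apply Theorem~\ref{theo:modules}(i) with $\Lambda=X=R$.

For (ii), take $W=1$ and the arrangement of coordinate hyperplanes. Then $t=u\cdot s$, where $u=(u_H):\cG\to(\C^\times)^n$ satisfies $u\circ\epsilon=1$. So the torus action makes every $\mathbf Z^n$-graded algebra and module constructible, and Theorem~\ref{theo:modules} applies.
\end{proof}

\end{document}
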